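\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\thalf}{\tfrac12}
\newcommand{\ov}{\overline}
\newcommand{\Kl}{\operatorname{Kl}}
\newcommand{\cK}{\mathcal K}
\newcommand{\cB}{\mathcal B}
\newcommand{\cP}{\mathcal P}
\newcommand{\av}{\mathrm{av}}
\newcommand{\ran}{r_{\mathrm{an}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Analytic ranks over almost all prime cyclotomic fields]{Analytic ranks of elliptic curves over almost all cyclotomic fields of prime conductor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the analytic rank of an elliptic curve $E/\Q$ over $\Q(e^{2\pi i/q})$ is $O(q^{\frac{28}{41}+\varepsilon})$ for almost all primes $q$, and also on average over all primes. The exceptional set does not depend on $E$. The best exponent in the literature, even on average, is $\frac7{10}$. Under the Lindel\"of Hypothesis for Dirichlet $L$-functions our exponent becomes $\frac23$.
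\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of results}

Fix an elliptic curve $E$ over $\Q$. For a prime $q$, put $K_q=\Q(e^{2\pi i/q})$ and write $\ran(E/K_q)$ for the analytic rank of $E$ over $K_q$. We normalize all $L$-functions to have their center at $s=\frac12$. If $q$ does not divide the conductor of $E$, then
\begin{equation}\label{rank}
\ran(E/K_q)=\sum_{\chi\bmod q}\ \operatorname*{ord}_{s=\frac12}L(E\otimes\chi,s).
\end{equation}
Each term is $O(\log q)$ by \cite[Proposition 5.7]{IK}, so the sum is $O(q\log q)$.

The first power saving is due to Chinta \cite{Ch}, who obtained $O(q^{\frac78+\varepsilon})$. Dasgupta and Khan \cite{DK} lowered the exponent to $\frac{45}{52}$, and Shekhar, Singh and Singh \cite{SSS} recently lowered it to $\frac7{10}$. Pa\c sol and \c Turca\c s \cite{PT} prove the exponent $\frac7{10}$ for modular abelian varieties. As we explain below, the natural limit of the method of these papers is $\frac23$. We obtain $\frac{28}{41}=0.6829\ldots$ for all primes outside a sparse set.

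\begin{theorem}\label{thm:rank}
Let $\varepsilon>0$. There is a set of primes, depending only on $\varepsilon$ and having $O(Q^{1-\varepsilon})$ elements up to $Q$, such that
\[
\ran(E/K_q)\ll_{E,\varepsilon}q^{\frac{28}{41}+\varepsilon}
\]
for every elliptic curve $E/\Q$ and every prime $q$ outside this set. Moreover, with no primes omitted,
\[
\frac1{\pi(Q)}\sum_{q\le Q}\ran(E/K_q)\ll_{E,\varepsilon}Q^{\frac{28}{41}+\varepsilon}.
\]
\end{theorem}

The same bounds hold for the Mordell--Weil rank (Remark \ref{rem:MW}). They come from the following non-vanishing theorem, which applies to $E$ by modularity \cite{BCDT}.

\begin{theorem}\label{thm:forms}
Let $0<\kappa<\frac{13}{41}$. There is a set of primes $\cP_\kappa$, having $O_\kappa(Q^{1-2\kappa})$ elements up to $Q$, with the following property. Let $f$ be a holomorphic newform with trivial nebentypus and rational Fourier coefficients, and let $q\notin\cP_\kappa$ be a prime which is large in terms of $f$ and $\kappa$. Then $L(f\otimes\chi,\thalf)\ne0$ for every character $\chi$ modulo $q$ of order greater than $q^{\frac{28}{41}+\kappa}$.
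\end{theorem}

One cannot get this from the earlier results by discarding the primes for which $q-1$ has a divisor of inconvenient size. Indeed, for any $0<a<b<1$, a positive proportion of the numbers $q-1$ have a divisor between $q^a$ and $q^b$ \cite{Fo}.

The proof reaches $\frac23$ under either of two standard conjectures, neither of which involves $f$.

\begin{theorem}\label{thm:cond}
\textup{(i)} Assume the Lindel\"of Hypothesis for Dirichlet $L$-functions, in the form $L(\psi,\frac12+it)\ll (q(1+|t|))^\varepsilon$ for $\psi$ modulo $q$. Then Theorems \ref{thm:rank} and \ref{thm:forms} hold with $\frac23$ in place of $\frac{28}{41}$, for $0<\kappa<\frac13$.

\textup{(ii)} Assume instead that
\begin{equation}\label{MVW}
\sum_{r\in H}e^{2\pi i ar/q}\ll |H|^{\frac12}q^\varepsilon
\end{equation}
for all primes $q$, all subgroups $H$ of $\F_q^*$ and all $a\in\F_q^*$. Then the same conclusion holds with no exceptional primes.
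\end{theorem}

The bound \eqref{MVW} is a weak form of a conjecture of Montgomery, Vaughan and Wooley \cite{MVW}. We have not been able to prove the exponent $\frac23$ unconditionally, and our unconditional argument gives no new bound at an exceptional prime.

Outside the statements of the theorems, $\varepsilon$ is an arbitrarily small positive number which may change from line to line. Implied constants may depend on $f$, on $\varepsilon$ and on the other fixed parameters.

\subsection{From Kloosterman sums to Gaussian periods}

Let $H\subset\F_q^*$ be the kernel of $\chi$ and let $d=|H|$, so that $\chi$ has order $h=(q-1)/d$. Write $e_q(x)=e^{2\pi ix/q}$, and let $\ov y$ be the inverse of $y$ modulo $q$. For $x\in\F_q$ put
\[
\Kl(x)=\frac1{\sqrt q}\sum_{y\in\F_q^*}e_q(\ov y+xy),\qquad
\cK(x)=\sum_{r\in H}\Kl(rx),\qquad
\eta(x)=\sum_{r\in H}e_q(rx).
\]
The first two functions are real, and $|\Kl(x)|\le2$ by Weil's bound. The values of $\eta$ are the Gaussian periods of $H$.

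Following Rohrlich \cite{Ro} and Chinta, one averages a mollified central value over the Galois conjugates of $\chi$, using an unbalanced approximate functional equation. The first sum in this equation can be evaluated if the dual sum is allowed to be slightly longer than $d^2$. The dual sum is then negligible if the quantity
\begin{equation}\label{Bdef}
\cB(Y)=\max_{v\in\F_q^*}\ \frac1q\sum_{1\le n\le Y}\cK(vn)^2
\end{equation}
is small for $Y$ slightly larger than $d^2$. Since $\cK$ has mean square about $d$, one expects $\cB(d^2)$ to be about $d^3/q$. This is the source of the exponent $\frac23$. In \cite{SSS} and \cite{PT} the dual sum is treated by means of the fourth moment
\[
\sum_{x\in\F_q^*}\cK(x)^4\ll qd^2+q^{\frac12}d^4.
\]
The second term restricts the argument to $d<q^{3/10}$. It comes from Deligne's theorem, and we know of no way to reduce it by averaging over $q$.

We take a different route. Fourier analysis in $n$ turns \eqref{Bdef} into an average of sums over $r,s\in H$ in which the only Kloosterman sum left depends on the product $rs$. Cauchy's inequality removes it, and what remains is exactly a sum of squares of Gaussian periods (Lemma \ref{lem:key}). If these have their expected size, the resulting bound is non-trivial in the whole range $d<q^{1/3}$. The advantage of Gaussian periods is that they are governed by polynomial equations in $d$-th roots of unity, and such equations have few unexpected solutions modulo most primes.

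\section{The work of Chinta and its refinements}

This section contains no new ideas. The framework is that of \cite{Ch}. The invariance under $H$ and the use of products of short sums are taken from \cite{SSS}, and our arrangement is close to \cite[Section 3]{PT}. We give the proofs in order to isolate the role of $\cB$.

Let $f$ be as in Theorem \ref{thm:forms}, with weight $k$, level $N$ and normalized Hecke eigenvalues $\lambda_f(n)\ll n^\varepsilon$. Let $q\nmid N$ be prime, let $\chi$ be non-principal modulo $q$, and let $H,d,h$ be as above. The Galois conjugates of $\chi$ form the set $\mathcal O=\{\chi^j:(j,h)=1\}$.

\begin{proposition}[Shimura \cite{Sh}]\label{prop:Sh}
If $L(f\otimes\chi,\thalf)=0$, then $L(f\otimes\psi,\thalf)=0$ for all $\psi\in\mathcal O$.
\end{proposition}

The root number of $f\otimes\chi$ is $w(f\otimes\chi)=w(f)\chi(N)\tau(\chi)^2/q$, where $|w(f)|=1$ and $\tau(\chi)$ is the Gauss sum. Put
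\[
V(y)=\frac1{\Gamma(k/2)}\int_y^\infty e^{-x}x^{\frac k2-1}\,dx,
\]
so that $V(y)=1+O(y)$ and $V(y)\ll e^{-y/2}$ for $y>0$.

\begin{lemma}\label{lem:afe}
If $A,B>0$ and $AB=Nq^2/4\pi^2$, then
\[
L(f\otimes\chi,\thalf)=\sum_{n\ge1}\frac{\lambda_f(n)\chi(n)}{\sqrt n}V\Big(\frac nA\Big)
+w(f\otimes\chi)\sum_{n\ge1}\frac{\lambda_f(n)\ov\chi(n)}{\sqrt n}V\Big(\frac nB\Big).
\]
\end{lemma}

\begin{proof}
This is the usual splitting of the Mellin integral of $f\otimes\chi$; see \cite[(8)]{PT}.
\end{proof}

We need two averages over the orbit:
\[
\chi_\av(n)=\frac1{\phi(h)}\sum_{\psi\in\mathcal O}\psi(n),\qquad
\tilde\chi_\av(n)=\frac1{\phi(h)}\sum_{\psi\in\mathcal O}w(f\otimes\psi)\ov\psi(n).
\]
Both are constant on the cosets of $H$.

\begin{lemma}\label{lem:av}
For $q\nmid n$ we have
\begin{equation}\label{av1}
\tilde\chi_\av(n)=\frac{w(f)}{\sqrt q}\sum_{v\in\F_q^*/H}\chi_\av(v)\cK(vn\ov N),
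\qquad\text{and}\qquad\sum_{v\in\F_q^*/H}|\chi_\av(v)|\ll q^\varepsilon.
\end{equation}
For each fixed integer $j\ge1$ and all $Z\ge1$,
\begin{equation}\label{av2}
\sum_{n\le Z}|\chi_\av(n)|\ll(qZ)^\varepsilon\Big(d+\frac{dZ^j}q\Big)^{\frac1j}.
\end{equation}
\end{lemma}

\begin{proof}
The identity follows from $\tau(\psi)^2=\sqrt q\sum_r\psi(r)\Kl(r)$, after a change of variable and a splitting into cosets. For $\ell\mid h$ let $H_\ell$ be the kernel of $\chi^\ell$, which has order $d\ell$. M\"obius inversion gives
\[
\chi_\av=\frac h{\phi(h)}\sum_{\ell\mid h}\frac{\mu(\ell)}\ell\,\mathbf 1_{H_\ell}.
\]
Since $H_\ell$ consists of $\ell$ cosets of $H$, this proves the bound in \eqref{av1}.

Suppose that exactly $R$ positive integers $n\le Z$ reduce into $H_\ell$. The $R^j$ products of $j$ of them take at most $d\ell(1+Z^j/q)$ values, each $O(Z^\varepsilon)$ times. Hence $R\ll Z^\varepsilon\ell(d+dZ^j/q)^{1/j}$, and \eqref{av2} follows on summing over $\ell$.
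\end{proof}

These facts give the following criterion.

\begin{proposition}\label{prop:crit}
Let $\delta>0$. Suppose that $d\le q^{\frac13-\delta}$ and $\cB(d^2q^\delta)\le q^{-\delta}$. If $q$ is large in terms of $f$ and $\delta$, then $L(f\otimes\chi,\thalf)\ne0$.
\end{proposition}

\begin{proof}
Note that $\delta\le\frac13$. Take $X=q^{\delta/4}$ and $B=d^2q^{\delta/2}$, so that $A\asymp q^2/B\gg q^{4/3}$. Define $c_m\ll m^\varepsilon$ by $L(f,s)^{-1}=\sum c_mm^{-s}$. By Lemma \ref{lem:afe},
\[
\frac1{\phi(h)}\sum_{\psi\in\mathcal O}L(f\otimes\psi,\thalf)\sum_{m\le X}\frac{c_m\psi(m)}{\sqrt m}=S_1+S_2,
\]
where
\begin{gather*}
S_1=\sum_{n\ge1}\frac{b_n\chi_\av(n)}{\sqrt n},\qquad
b_n=\sum_{m\mid n,\ m\le X}c_m\lambda_f\Big(\frac nm\Big)V\Big(\frac n{mA}\Big),\\
S_2=\sum_{m\le X}\sum_{n\ge1}\frac{c_m\lambda_f(n)}{\sqrt{mn}}\,\tilde\chi_\av(n\ov m)V\Big(\frac nB\Big).
\end{gather*}
By Proposition \ref{prop:Sh} it suffices to show that $S_1=1+o(1)$ and $S_2=o(1)$.

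For $n\le X$ we have $b_n=\mathbf 1_{n=1}+O(q^\varepsilon X/A)$, so these terms contribute $1+o(1)$ to $S_1$. In general $b_n\ll n^\varepsilon e^{-n/(2XA)}$, so the terms with $n>XAq^\varepsilon$ are negligible. We divide the rest into $O(\log q)$ blocks $Z<n\le2Z$ with $X\le Z\le XAq^\varepsilon$. By \eqref{av2}, one block contributes
\begin{equation}\label{block}
\ll q^\varepsilon\big(dZ^{-\frac j2}+dZ^{\frac j2}q^{-1}\big)^{\frac1j}.
\end{equation}
If $Z\ge q^{2/3}$ we take $j=1$, and \eqref{block} is
\[
\ll q^\varepsilon\big(dq^{-\frac13}+d\sqrt{X/B}\big)\ll q^{\varepsilon-\frac\delta8}.
\]
Otherwise we take the least $j$ with $Z^j\ge q^{2/3}$. Then $Z^j\le q^{4/3}$ and $j\le3/\delta$, so \eqref{block} is $\ll q^\varepsilon(dq^{-1/3})^{1/j}\ll q^{\varepsilon-\delta^2/3}$. Thus $S_1=1+o(1)$.

In $S_2$ the terms with $n>d^2q^\delta=Bq^{\delta/2}$ are negligible, since $|\tilde\chi_\av|\le1$. The other terms have $n<q$. By \eqref{av1} and Cauchy's inequality they contribute
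\[
\ll q^\varepsilon X^{\frac12}\max_{v\in\F_q^*}\sum_{n\le d^2q^\delta}\frac{|\cK(vn)|}{\sqrt{qn}}
\ll q^\varepsilon X^{\frac12}\cB(d^2q^\delta)^{\frac12}\ll q^{\varepsilon-\frac{3\delta}8}.\qedhere
\]
\end{proof}

\section{Proof of Theorems \ref{thm:rank}, \ref{thm:forms} and \ref{thm:cond}}

Let $H^\perp$ be the group of the $h$ characters modulo $q$ which are trivial on $H$, and let $\psi_0$ be the principal character. All characters vanish at $0$. Put
\[
J(\psi)=\sum_{x\in H}\psi(1-x),\qquad P_T(\psi)=\sum_{1\le t\le T}\psi(t).
\]
For positive integers $T$ and $U$, define
\begin{equation}\label{Delta}
\Delta(q,d)=\frac d{q^{1/2}TU}\cdot\frac1h\sum_{\substack{\psi\in H^\perp\\ \psi\ne\psi_0}}|J(\psi)|^2\,|P_T(\psi)P_U(\psi)|.
\end{equation}
The new input consists of two propositions, proved in Sections \ref{sec:B} and \ref{sec:Delta}. The first holds for every prime.

\begin{proposition}\label{prop:B}
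Let $H$ be the subgroup of order $d$ in $\F_q^*$, and suppose that $4TU\le q$. Then
\[
\cB\Big(\frac q{4TU}\Big)\ll\frac dT+\Big(\frac{d^3}q\Big)^{\frac12}+\Delta(q,d)^{\frac12},
\]
with an absolute implied constant. The same holds with $d^2q^{-1}\max_{a\ne0}|\eta(a)|^2$ in place of $\Delta(q,d)$.
\end{proposition}

\begin{proposition}\label{prop:Delta}
Let $\gamma=\frac{13}{41}$ and $0<\kappa<\gamma$. Let $Q$ be a large integer, and take
\begin{equation}\label{choice}
T=\lfloor Q^\gamma\rfloor,\qquad U=\lfloor Q^{1-3\gamma}\rfloor.
\end{equation}
Then all but $O(Q^{1-2\kappa})$ primes $q\in(Q,2Q]$ satisfy
\begin{equation}\label{good}
\Delta(q,d)\le Q^{-\frac\kappa{10}}\quad\text{for every $d\mid q-1$ with $d\le q^{\gamma-\kappa}$}.
\end{equation}
Under the Lindel\"of Hypothesis for Dirichlet $L$-functions, the same holds with $\gamma=\frac13$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:forms}]
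Let $\gamma=\frac{13}{41}$. Let $\cP_\kappa$ be the set of primes for which \eqref{good} fails, as $Q$ runs over the large powers of $2$. It has the stated size and does not depend on $f$.

Let $q\in(Q,2Q]$ lie outside $\cP_\kappa$, and let $\chi$ have order greater than $q^{1-\gamma+\kappa}$. Then $d\le q^{\gamma-\kappa}$, and Proposition \ref{prop:B} gives
\[
\cB\Big(\frac q{4TU}\Big)\ll Q^{-\kappa}+Q^{-\frac{3\kappa}2}+Q^{-\frac\kappa{20}}.
\]
Put $\delta=\kappa/25$. For large $Q$ we have $q/(4TU)\ge Q^{2\gamma}/4\ge d^2q^\delta$, and so $\cB(d^2q^\delta)\le q^{-\delta}$. Also $d\le q^{1/3-\delta}$. The theorem now follows from Proposition \ref{prop:crit}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rank}]
There are $\phi(h)$ characters of each order $h\mid q-1$, and hence $O(Zq^\varepsilon)$ characters of order at most $Z$. By \eqref{rank} and Theorem \ref{thm:forms},
\begin{equation}\label{rankk}
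\ran(E/K_q)\ll q^{\frac{28}{41}+\kappa+\varepsilon}\qquad(q\notin\cP_\kappa).
\end{equation}
For $\kappa\ge\frac{13}{41}$ this holds trivially with $\cP_\kappa=\emptyset$. The first assertion follows on taking $\kappa$ to be half of the $\varepsilon$ in the statement.

For the second assertion, fix a small $\kappa>0$ and sort the primes by the least $j\ge1$ such that $q\notin\cP_{j\kappa}$. Only boundedly many $j$ occur, and each occurs for $O(Q^{1-2(j-1)\kappa})$ primes $q\le Q$. By \eqref{rankk},
\[
\sum_{q\le Q}\ran(E/K_q)\ll\sum_jQ^{1-2(j-1)\kappa}\,Q^{\frac{28}{41}+j\kappa+\varepsilon}\ll Q^{1+\frac{28}{41}+\kappa+\varepsilon}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cond}]
For (i), repeat the last two proofs with $\gamma=\frac13$. For (ii), do the same, but use the second form of Proposition \ref{prop:B}. By \eqref{MVW}, the quantity which replaces $\Delta(q,d)$ is $\ll d^3q^{\varepsilon-1}\ll q^{\varepsilon-3\kappa}$ for every prime $q$.
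\end{proof}

\begin{remark}\label{rem:MW}
The passage to Mordell--Weil ranks is as in \cite[Section 3]{SSS}. By Kato's theorem \cite[Corollary 14.3]{Ka}, the $\chi$-part of $E(K_q)$ is finite when $L(E\otimes\chi,\thalf)\ne0$. So for large $q\notin\cP_\kappa$, the rank of $E(K_q)$ is at most the sum of the ranks of $E(F)$ over the $O(q^\varepsilon)$ subfields $F\subset K_q$ of degree $n\le q^{28/41+\kappa}$. The field $F'=F(E[2])$ has degree $O(n)$ and root discriminant $O_E(q)$. By Minkowski's bound, the logarithm of its class number is $O_E(n\log q)$. A $2$-descent over $F'$ then shows that $E(F)$ has rank $O_E(n\log q)$. Thus \eqref{rankk} and its consequences hold for the rank of $E(K_q)$.
\end{remark}

\section{Proof of Proposition \ref{prop:B}}\label{sec:B}

For $t,a\in\F_q$ define
\[
\Phi(t)=\frac1q\sum_{x\in\F_q}\cK(x)^2e_q(tx),\qquad
\Psi(a)=\sum_{x\in H}\big|\eta\big(a(1-x)\big)\big|^2.
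\]
Note that $\Psi(-a)=\Psi(a)$, and that $\Psi(a)\ge d^2$ because of the term $x=1$. The next lemma is the main step. Its proof starts from the classical evaluation of the Fourier transform of a product of two Kloosterman sums.

\begin{lemma}\label{lem:key}
We have $\Phi(0)\le d$, and for $t\ne0$,
\[
|\Phi(t)|\le3\Big(\frac dq\,\Psi(\ov t)\Big)^{\frac12}.
\]
\end{lemma}

\begin{proof}
For $r\in H$ we have $\Kl(rx)=q^{-1/2}\sum_{y\ne0}e_q(r\ov y+xy)$. Summing over $x$ gives
\[
\Phi(t)=\frac1q\sum_{r,s\in H}\ \sum_{\substack{y,z\in\F_q^*\\ y+z=-t}}e_q(r\ov y+s\ov z).
\]
For $t=0$ this equals $d-d^2/q$.

Let $t\ne0$ and put $a=-\ov t$. The pairs $(y,z)$ are parametrized by $\ov y=a(1+c)$ and $\ov z=a(1+\ov c)$, with $c\ne0,-1$. The inner sum is therefore
\[
e_q\big(a(r+s)\big)\sum_{c\ne0,-1}e_q(arc+as\ov c)=\sqrt q\,e_q\big(a(r+s)\big)\Kl(a^2rs)-1.
\]
Grouping the pairs $(r,s)$ by their product $p$, we obtain
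\begin{equation}\label{Phi}
\Phi(t)=\frac1{\sqrt q}\sum_{p\in H}\Kl(a^2p)W(p)-\frac{d^2}q,\qquad
W(p)=\sum_{r\in H}e_q\big(a(r+p\ov r)\big).
\end{equation}

Expand $|W(p)|^2$ as a sum over $r,r'\in H$ and write $r'=xr$. Then
\[
\sum_{p\in H}|W(p)|^2=\sum_{x\in H}\sum_{r\in H}e_q\big(ar(1-x)\big)\sum_{p\in H}e_q\big(-ap\,\ov{rx}\,(1-x)\big).
\]
As $p$ runs over $H$, so does $p\,\ov{rx}$. The sum over $p$ is thus the complex conjugate of $\eta(a(1-x))$, and in particular it does not depend on $r$. The sum over $r$ is $\eta(a(1-x))$. Hence
\[
\sum_{p\in H}|W(p)|^2=\Psi(a).
\]
By \eqref{Phi}, Weil's bound and Cauchy's inequality,
\[
|\Phi(t)|\le2\Big(\frac dq\Psi(a)\Big)^{\frac12}+\frac{d^2}q.
\]
Finally, $d^2/q\le(d^3/q)^{1/2}\le(d\Psi(a)/q)^{1/2}$.
\end{proof}

\begin{lemma}\label{lem:Psi}
If $TU<q$ and $v\in\F_q^*$, then
\[
\frac d{qTU}\sum_{1\le u\le U}\ \sum_{1\le t\le T}\Psi(v\,\ov{ut})\le\frac{2d^3}q+\Delta(q,d).
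\]
\end{lemma}

\begin{proof}
Since $|\eta(b)|^2=\sum_{y\in H}\eta(b(1-y))$, we have
\[
\Psi(a)=\sum_{x,y\in H}\eta\big(a(1-x)(1-y)\big).
\]
The $2d-1$ terms with $x=1$ or $y=1$ are each equal to $d$. In the others we use the expansion $\eta(b)=h^{-1}\sum_{\psi\in H^\perp}\tau(\ov\psi)\psi(b)$, valid for $b\ne0$. This gives
\[
\sum_{u\le U}\sum_{t\le T}\Psi(v\,\ov{ut})=(2d-1)dTU+\frac1h\sum_{\psi\in H^\perp}\tau(\ov\psi)\psi(v)J(\psi)^2P_T(\ov\psi)P_U(\ov\psi).
\]
The term $\psi=\psi_0$ is non-positive, because $\tau(\psi_0)=-1$. In all other terms $|\tau(\ov\psi)|=\sqrt q$, and the lemma follows from \eqref{Delta}.
\end{proof}

We can now prove Proposition \ref{prop:B}. Let $1\le n\le q/(4TU)$ and $1\le u\le U$. The points $e_q(utn)$ with $0\le t<T$ lie on a quarter of the unit circle, so
\[
\Big|\sum_{0\le t<T}e_q(utn)\Big|^2\ge\frac{T^2}2.
\]
We insert this weight in \eqref{Bdef}, extend the sum over $n$ to all of $\F_q$ by positivity, and average over $u$. For every $v\in\F_q^*$ we get
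\[
\frac1q\sum_{n\le q/(4TU)}\cK(vn)^2\le\frac2{T^2U}\sum_{u\le U}\ \sum_{|t|<T}(T-|t|)\,\Phi(ut\ov v).
\]
By Lemma \ref{lem:key} and Cauchy's inequality, the right side is at most
\[
\frac{2d}T+12\Big(\frac d{qTU}\sum_{u\le U}\ \sum_{1\le t\le T}\Psi(v\,\ov{ut})\Big)^{\frac12}.
\]
Lemma \ref{lem:Psi} gives the first assertion. For the second, use instead the bound $\Psi(a)\le d^2+d\max_{b\ne0}|\eta(b)|^2$ for $a\ne0$. \qed

\section{Proof of Proposition \ref{prop:Delta}}\label{sec:Delta}

For $1\le R<q$ put
\[
N_1(q,d;R)=\frac1h\sum_{\psi\in H^\perp}|J(\psi)P_R(\psi)|^2,\qquad
N_2(q,d)=\frac1h\sum_{\psi\in H^\perp}|J(\psi)|^4.
\]
By orthogonality, these are the numbers of solutions in $\F_q$ of
\begin{align}
u_1(1-x_1)&=zu_2(1-x_2),\label{eq1}\\
(1-x_1)(1-x_2)&=z(1-x_3)(1-x_4),\label{eq2}
\end{align}
respectively. Here $z$ and the $x_i$ are $d$-th roots of unity, $x_i\ne1$, and $u_1,u_2$ are integers in $[1,R]$. We first count the solutions in characteristic zero.

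\begin{lemma}\label{lem:zero}
In complex $d$-th roots of unity, subject to the same conditions, \eqref{eq1} has at most $6dR$ solutions and \eqref{eq2} has $O(d^{8/3})$ solutions.
\end{lemma}

\begin{proof}
Let $p$ be a prime and let $\nu$ be a valuation of $\ov\Q$ with $\nu(p)=1$. Every root of unity $x\ne1$ satisfies $0\le\nu(1-x)\le1/(p-1)$. So \eqref{eq1} implies $|\nu(u_1/u_2)|\le1/(p-1)$ for every $p$, which forces $u_1/u_2\in\{\frac12,1,2\}$. Once $u_1,u_2,x_1$ are chosen, $|1-x_2|$ is determined. This leaves at most two values of $x_2$, and each determines $z$.

In \eqref{eq2} write $x_j=e^{2\pi ia_j/d}$ with $0<a_j<d$. Taking absolute values gives $g(a_1,a_2)=g(a_3,a_4)$, where
\[
g(s,t)=\log\sin(\pi s/d)+\log\sin(\pi t/d).
\]
This function is strictly concave on $(0,d)^2$ and tends to $-\infty$ at the boundary. Each of its level sets is therefore a point or a closed strictly convex curve of length at most $4d$. By Jarn\'ik's theorem \cite{Ja}, such a curve contains $O(d^{2/3})$ lattice points. Thus each of the fewer than $d^2$ pairs $(x_1,x_2)$ extends to $O(d^{2/3})$ solutions.
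\end{proof}

We pass to almost all primes by counting the prime divisors of cyclotomic integers. This device is well known in the study of Gauss sums; see \cite[Chapter 5]{KS}.

\begin{lemma}\label{lem:norm}
Let $Q\ge8R$. Let $N_1(d;R)$ and $N_2(d)$ be the two numbers of complex solutions in Lemma \ref{lem:zero}. Then
\[
\sum_q\big(N_1(q,d;R)-N_1(d;R)\big)\le d^3R^2,\qquad
\sum_q\big(N_2(q,d)-N_2(d)\big)\le d^5,
\]
where the sums run over the primes $q>Q$ with $q\equiv1\pmod d$. All terms in these sums are non-negative.
\end{lemma}

\begin{proof}
Consider either equation. To each admissible complex tuple attach the difference $\alpha\in\Z[e^{2\pi i/d}]$ of the two sides. There are at most $d^3R^2$ tuples for \eqref{eq1} and at most $d^5$ for \eqref{eq2}.

A prime $q\equiv1\pmod d$ splits into $\phi(d)$ prime ideals $\mathfrak q$ of norm $q$. Reduction modulo any one of them maps the complex $d$-th roots of unity bijectively onto $H$. So for each $\mathfrak q\mid q$, the term indexed by $q$ equals the number of tuples with $\alpha\ne0$ and $\mathfrak q\mid\alpha$.

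All conjugates of $\alpha$ have absolute value at most $\max(4R,8)\le Q$, so the norm of $\alpha$ is at most $Q^{\phi(d)}$ in absolute value. A non-zero $\alpha$ is therefore divisible by at most $\phi(d)$ prime ideals of norm greater than $Q$. The lemma follows on summing over all $\mathfrak q$ and dividing by $\phi(d)$.
\end{proof}

We now prove Proposition \ref{prop:Delta}. Let $\gamma=\frac{13}{41}$ and $D=2Q^{\gamma-\kappa}$. Write $\sum_{q,d}$ for a sum over the primes $q\in(Q,2Q]$ and the divisors $d\le D$ of $q-1$. It has $O(Q^{1+\varepsilon})$ terms. By \eqref{choice} we have $D^3U\ll Q$, so Lemmas \ref{lem:zero} and \ref{lem:norm} give
\begin{align}
\sum_{q,d}N_1(q,d;R)&\ll Q^{1+\varepsilon}DR+D^4R^2\ll Q^{1+\varepsilon}DR\qquad(1\le R\le U),\label{m1}\\
\sum_{q,d}N_2(q,d)&\ll Q^{1+\varepsilon}D^{\frac83}+D^6.\label{m2}
\end{align}

The large sieve \cite[Theorem 7.13]{IK} gives, for any complex numbers $a_n$,
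\[
\sum_{\substack{q\le2Q\\ q\text{ prime}}}\ \sum_{\substack{\psi\bmod q\\ \psi\ne\psi_0}}\Big|\sum_{n\le Z}a_n\psi(n)\Big|^2\ll(Q^2+Z)\sum_{n\le Z}|a_n|^2.
\]
We apply it to $P_T(\psi)^6$, which has length $T^6\le Q^2$ and coefficients $O(Q^\varepsilon)$. Each $q$ occurs with $O(Q^\varepsilon)$ values of $d$, and $1/h\le D/Q$. Hence
\begin{equation}\label{m3}
\sum_{q,d}\frac1h\sum_{\substack{\psi\in H^\perp\\ \psi\ne\psi_0}}|P_T(\psi)|^{12}\ll Q^{1+\varepsilon}DT^6.
\end{equation}

Now write
\[
|J|^2|P_TP_U|=\big(|JP_U|^2\big)^{\frac12}\big(|J|^2\big)^{\frac13}\big(|J|^4\big)^{\frac1{12}}\big(|P_T|^{12}\big)^{\frac1{12}},
\]
and apply H\"older's inequality to the sum over $(q,d,\psi)$ with weights $1/h$. The four factors are estimated by \eqref{m1} with $R=U$, by \eqref{m1} with $R=1$, by \eqref{m2} and by \eqref{m3}. We find that
\begin{align}
\sum_{q,d}\Delta(q,d)&\ll\frac{Q^\varepsilon D}{Q^{1/2}TU}\,(QDU)^{\frac12}(QD)^{\frac13}\big(QD^{\frac83}+D^6\big)^{\frac1{12}}(QDT^6)^{\frac1{12}}\notag\\
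&\ll\frac{Q^{1+\varepsilon}}{(QTU)^{1/2}}\Big(D^{\frac{77}{36}}+D^{\frac{29}{12}}Q^{-\frac1{12}}\Big).\label{final}
\end{align}
Here $(QTU)^{1/2}\asymp Q^{1-\gamma}=Q^{28/41}$, while
\[
\frac{77}{36}\cdot\frac{13}{41}<\frac{28}{41},\qquad
\frac{29}{12}\cdot\frac{13}{41}-\frac1{12}=\frac{28}{41}.
\]
So \eqref{final} is $O(Q^{1-\frac{77}{36}\kappa+\varepsilon})$. The number of primes for which \eqref{good} fails is therefore
\[
\ll Q^{1-(\frac{77}{36}-\frac1{10})\kappa+\varepsilon}\ll Q^{1-2\kappa}.
\]

Finally, assume the Lindel\"of Hypothesis and let $\gamma=\frac13$, so that $U=1$ and $D=2Q^{1/3-\kappa}$. Perron's formula gives $P_T(\psi)\ll T^{1/2}q^\varepsilon$ for $\psi\ne\psi_0$. Hence, for $d\le D$,
\[
\Delta(q,d)\ll Q^{\varepsilon-\frac13-\kappa}N_1(q,d;1).
\]
By Lemmas \ref{lem:zero} and \ref{lem:norm}, the number of pairs $(q,d)$ with $N_1(q,d;1)>6d+Q^{1/3}$ is at most $D^4Q^{-1/3}\ll Q^{1-4\kappa}$. All other pairs satisfy $\Delta(q,d)\ll Q^{\varepsilon-\kappa}$, which gives \eqref{good} for large $Q$. \qed

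\begin{remark}
The value $\gamma=\frac{13}{41}$ solves $\frac{29}{12}\gamma-\frac1{12}=1-\gamma$. The extra variable $u$ shortens the sum $P_T$ enough for the large sieve to reach its twelfth moment, and $P_U$ is then absorbed by \eqref{m1} without loss. What separates $\frac{28}{41}$ from $\frac23$ is the possibility that $|J(\psi)|^2$ is concentrated on the few characters for which $P_T(\psi)$ is abnormally large. We do not know how to rule this out.
\end{remark}

\end{document}
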